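# Averaging the test function: a short proof of Bostan's theorem on strongly anisotropic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostan showed that a heat equation with very strong diffusion along a divergence-free field converges to a heat equation with an averaged diffusion matrix. We give a short, self-contained proof. Its main point is that the average of a smooth test function along the flow lies in $H^1$. Testing the equation with this average removes the singular term and gives the limit equation directly. The proof also needs fewer hypotheses than the original.

## 1. The theorem

Function spaces are real and taken over $\mathbb R^m$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$, $|A|$ is the Frobenius norm, and $\mathbb R_+=[0,\infty)$. For $0<\varepsilon\le1$ consider

$$
\partial_tu^\varepsilon-\operatorname{div}(D\nabla u^\varepsilon)-\frac1\varepsilon\operatorname{div}(b\otimes b\,\nabla u^\varepsilon)=0,\qquad u^\varepsilon(0)=u^\varepsilon_{\rm in}.\tag{1}
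$$

For a matrix field $A\in L^1_{\rm loc}$, define the distribution
$$[b,A]=(b\cdot\nabla)A-(\partial b)A-A(\partial b)^\top .$$
The hypotheses are as follows.

- **(H1)** $b\in W^{1,\infty}_{\rm loc}$, $\operatorname{div}b=0$, and $|b(y)|\le C(1+|y|)$.
- **(H2)** $D\in L^\infty$ is symmetric, $D\ge0$, and $D+b\otimes b\ge dI$ for some $d>0$.
- **(H3)** There is a symmetric positive definite matrix field $P$ such that $[b,P]=0$ and both $P$ and $Q=P^{-1}$ are in $L^2_{\rm loc}$. Moreover, $D$ belongs to the Hilbert space $H_Q$ of matrix fields with
$$|A|_Q^2:=\int|Q^{1/2}AQ^{1/2}|^2=\int\operatorname{tr}(A^\top QAQ)<\infty .$$

Let $\langle\cdot\rangle$ be the orthogonal projection of $L^2$ onto $\ker(b\cdot\nabla)$. Let $\bar D$ be the orthogonal projection of $D$ onto $\{A\in H_Q:[b,A]=0\}$. This is the matrix denoted $\langle D\rangle_Q$ in [1].

**Theorem 1** ([1, Theorem 2.2], where $b$ is also assumed bounded). *Assume (H1)–(H3). Suppose that, as $\varepsilon\to0$, the data $u^\varepsilon_{\rm in}$ stay bounded in $L^2$ and $\langle u^\varepsilon_{\rm in}\rangle\rightharpoonup u_{\rm in}$ weakly in $L^2$. Then*

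$$
\partial_tu-\operatorname{div}(\bar D\nabla u)=0,\qquad u(0)=u_{\rm in}\tag{2}
$$

*has a unique solution $u$, and*

$$
u^\varepsilon\overset{*}{\rightharpoonup}u\ \text{ in }L^\infty(\mathbb R_+;L^2),\qquad \nabla u^\varepsilon\rightharpoonup\nabla u\ \text{ in }L^2(\mathbb R_+;L^2).
$$

Boundedness of the data is implicit in the statement in [1] and is used in its proof. It is necessary, because $\|u^\varepsilon\|_{L^\infty(\mathbb R_+;L^2)}=\|u^\varepsilon_{\rm in}\|$ and weak-$*$ convergent sequences are bounded.

### The meaning of "solution"

Put
$$a(f,g)=\int D\nabla f\cdot\nabla g,\qquad \bar a(f,g)=\int\bar D\nabla f\cdot\nabla g,\qquad V_0=H^1\cap\ker(b\cdot\nabla).$$
Solutions are variational, as in [1]. Given a form $c$ on a space $X$ and a datum $f$, a solution is a function $u\in L^2_{\rm loc}(\mathbb R_+;X)$ such that

$$
-\int_0^\infty\eta'\,(u,v)\,dt+\int_0^\infty\eta\,c(u,v)\,dt=\eta(0)(f,v)\qquad\big(v\in X,\ \eta\in C^1_c(\mathbb R_+)\big).\tag{3}
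$$

For (1), take $c(u,v)=a(u,v)+\varepsilon^{-1}(b\cdot\nabla u,b\cdot\nabla v)$ and $X=\{v\in H^1:b\cdot\nabla v\in L^2\}$. This space is $H^1$ when $b$ is bounded. The form is bounded, and it is coercive after adding $\|v\|^2$. Lions' theorem [7, Theorem 10.9] therefore gives a unique solution, which is continuous in $L^2$ and satisfies the energy identity. By (H2),

$$
\tfrac12\|u^\varepsilon(t)\|^2+d\int_0^t\|\nabla u^\varepsilon\|^2+\Big(\frac1\varepsilon-1\Big)\int_0^t\|b\cdot\nabla u^\varepsilon\|^2\le\tfrac12\|u^\varepsilon_{\rm in}\|^2.\tag{4}
$$

For (2), take $c=\bar a$. Since $\bar D$ is not assumed bounded, we must specify a domain for this form. We will see that $\bar D$ is symmetric and nonnegative, and that $\bar a$ is finite on $V_0+C_c^\infty$. We take $X=E$, the closure of $V_0+C_c^\infty$ in the separable Hilbert space
$$\{v\in H^1:\bar a(v,v)<\infty\},\qquad\text{with squared norm }\|v\|_{H^1}^2+\bar a(v,v).$$
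If $\bar D$ is bounded, then $E=H^1$, the space used in [1]. Even if $\bar D$ is unbounded, a solution in the $H^1$ sense must coincide with ours (Proposition 6).

### Previous work

The original proof [1] studies the generator $L$ of a unitary group on $H_Q$. It obtains $\bar D$ as the long-time limit of $\partial_tA=L^2A$, and proves $\bar D\ge0$ using weighted positive and negative parts of matrix fields. Blanc, Bostan and Boyer [2, Theorem 2.1] simplified this stage by observing that $\bar D$ is an ergodic mean. We use their observation and reprove it in Lemma 3.

The simplest earlier route to Theorem 1 that I know is [1] with this simplification. After $\bar D$ is constructed, it has three more stages.

1. Identify $\bar D\nabla w\cdot\nabla v$ for $w,v\in V_0$. This uses weighted rank-one matrix fields built from smooth first integrals, an extension to $H^1$, and polarization.
2. Treat test functions $b\cdot\nabla\psi$, using a weak characterization of the commutator [1, Proposition 3.9].
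3. Pass from these two classes of test functions to arbitrary ones. The two classes span a dense subspace of $L^2$. However, this step needs density in an energy norm, which [1] does not discuss.

Blanc and Bostan [3] later obtained strong convergence towards a profile for (1), and rates under smoothness hypotheses, by two-scale analysis. Limit problems posed only on $V_0$ are familiar from monotone convergence of forms [6] and from numerical analysis [5], but they do not identify the equation (2). Test functions transported by a flow, and ergodic means of diffusion matrices, also appear in the work of Holding, Hutridurga and Rauch [4] on large drifts. They assume that the Jacobian of the flow is uniformly bounded.

### What is new

We replace the three stages by a single identity (Lemma 4):

$$
\langle v\rangle\in V_0\quad\text{and}\quad\bar a(w,v)=a(w,\langle v\rangle)\qquad(w\in V_0,\ v\in V_0+C_c^\infty).\tag{5}
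$$

It is proved by averaging a change of variables. Theorem 1 then follows by testing (1) with $\langle v\rangle$. The proof uses no generator, no auxiliary evolution equation, no corrector, and no splitting of test functions along the kernel and range of $b\cdot\nabla$.

The proof does not need $b$ to be bounded. It uses (H3) only to obtain the convergence (M) below, so **Theorem 1 remains true if (H3) is replaced by (M)**, with $\bar D$ defined as the limit in (M).

Sections 2–4 contain the whole proof. Section 5 recovers Bostan's theorem on the averaged matrix, [1, Theorem 2.1]. We do not treat the formal second-order expansion of [1].

## 2. Averages along the flow

This section collects known facts.

Under (H1), the flow $Y_s$ of $b$ is a group of measure-preserving maps, locally Lipschitz in $(s,y)$. Write $f_s=f\circ Y_s$, and call $f$ *invariant* if $f_s=f$ a.e. for every $s$. The Jacobian $J_s=\partial Y_s$ and its inverse are locally bounded in $(s,y)$. The chain rule gives, almost everywhere and for $f\in H^1_{\rm loc}$,

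$$
J_s=I+\int_0^s(\partial b)_rJ_r\,dr,\qquad \nabla(f_s)=J_s^\top(\nabla f)_s,\qquad b\cdot\nabla(f_s)=(b\cdot\nabla f)_s .
$$

For $f,g\in L^1_{\rm loc}$,

$$
b\cdot\nabla f=g\ \text{ in distributions}\iff f_s=f+\int_0^sg_r\,dr\ \text{ for all }s.\tag{6}
$$

Indeed, for $\varphi\in C_c^\infty$ we have
$$\frac d{ds}\int f_s\varphi=\frac d{ds}\int f\varphi_{-s}=-\int f\,b\cdot\nabla(\varphi_{-s}).$$
If $b\cdot\nabla f=g$, this equals $\int g\varphi_{-s}=\int g_s\varphi$, since compactly supported Lipschitz functions are admissible tests. The converse follows by taking $s=0$. In particular, $\ker(b\cdot\nabla)$ consists of the invariant functions in $L^2$.

The flow acts on matrix fields by the group $G(s)A=J_s^{-1}A_sJ_s^{-\top}$. By the chain rule,

$$
(G(s)A)\nabla f\cdot\nabla g=\big(A\nabla(f_{-s})\cdot\nabla(g_{-s})\big)_s\qquad(f,g\in H^1_{\rm loc}).\tag{7}
$$

We need von Neumann's mean ergodic theorem, and include F. Riesz's classical proof.

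**Lemma 2.** *Let $U$ be a strongly continuous unitary group on a Hilbert space, and let $\rho$ be a probability density on $\mathbb R$. As $T\to\infty$, $\int\rho(\sigma)U(T\sigma)x\,d\sigma$ converges in norm to the orthogonal projection of $x$ onto the fixed vectors.*

*Proof.* These averages are contractions and preserve fixed vectors. For $x=U(r)z-z$, the average has norm at most $\|\rho(\cdot-r/T)-\rho\|_{L^1}\|z\|$, which tends to $0$. A vector is orthogonal to all such $x$ exactly when it is fixed. So these $x$ span a dense subspace of the orthogonal complement of the fixed vectors. ∎

The unitary groups $f\mapsto f_{\pm s}$ on $L^2$ are strongly continuous, by density of $C_c$. Taking $\rho=\mathbf 1_{[0,1]}$ gives
$$\frac1T\int_0^Tf_{\pm s}\,ds\to\langle f\rangle\quad\text{in }L^2 .$$

**Lemma 3** (cf. [1, 2]). *Under (H1) and (H3), $G$ is a strongly continuous unitary group on $H_Q$. Its fixed vectors are the $A\in H_Q$ with $[b,A]=0$, and*

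$$
D^T:=\frac1T\int_0^TG(s)D\,ds\longrightarrow\bar D\quad\text{in }L^1_{\rm loc}\quad\text{as }T\to\infty.\tag{M}
$$

*Proof.* Let $A\in L^1_{\rm loc}$. By (6), $[b,A]=0$ means that $Z(s)=A_s$ solves
$$Z(s)=A+\int_0^s\big((\partial b)_rZ(r)+Z(r)(\partial b)_r^\top\big)\,dr .$$
For a.e. $y$ this is a linear ODE whose unique solution is $J_sAJ_s^\top$. Hence $[b,A]=0$ if and only if $G(s)A=A$ for all $s$.

Applying this to $P$ and inverting gives $J_s^{-\top}QJ_s^{-1}=Q_s$. Therefore
$$\operatorname{tr}\big((G(s)A)^\top Q\,(G(s)A)\,Q\big)=\big(\operatorname{tr}(A^\top QAQ)\big)_s,$$
and $G(s)$ is unitary.

If $A\in C_c$, then $G(s)A\to A$ in $L^\infty$ as $s\to0$, with supports in a fixed compact set. Since $Q\in L^2_{\rm loc}$, the convergence holds in $H_Q$. Such $A$ are dense, by truncation and mollification, so $G$ is strongly continuous.

Lemma 2 now gives $D^T\to\bar D$ in $H_Q$. Finally, $H_Q$ embeds continuously in $L^1_{\rm loc}$, because $|A|\le|P|\,|Q^{1/2}AQ^{1/2}|$ and $P\in L^2_{\rm loc}$. ∎

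If $D$ is symmetric and nonnegative, then so is every $D^T$, and hence so is $\bar D$.

## 3. Averaging the test function

**Lemma 4.** *Assume (H1), (H2) and (M). Then $\bar a$ is finite on $V_0+C_c^\infty$, and (5) holds.*

*Proof.* Fix $w\in V_0$, and let $T\to\infty$ along a sequence for which $D^T\to\bar D$ a.e. By linearity there are two cases.

**Case 1: $v\in V_0$.** Put $h=D\nabla w\cdot\nabla v\in L^1$ and $M_Th=\frac1T\int_0^Th_s\,ds$. By (7), $M_Th=D^T\nabla w\cdot\nabla v$.

We claim that $M_Th$ converges in $L^1$. Since $\nabla w=0$ a.e. on $\{w=0\}$, the function $h$ is an $L^1$ limit of bounded functions, each vanishing outside a set $\{|w|>\delta\}$ with $\delta>0$. Such a set is invariant and has finite measure. For these functions, therefore, the $L^2$ convergence of the means implies $L^1$ convergence. The claim follows because each $M_T$ is a contraction of $L^1$.

The limit must be the a.e. limit, so

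$$
M_Th=D^T\nabla w\cdot\nabla v\longrightarrow\bar D\nabla w\cdot\nabla v\quad\text{in }L^1.\tag{8}
$$

Integrating gives $\bar a(w,v)=a(w,v)$. This is (5), since $\langle v\rangle=v$.

**Case 2: $v\in C_c^\infty$.** Here $\bar a(v,v)<\infty$ because $\bar D\in L^1_{\rm loc}$. The functions $v^T=\frac1T\int_0^Tv_{-s}\,ds$ are Lipschitz with compact support, and $v^T\to\langle v\rangle$ in $L^2$. Convexity, (H2) and (7) give

$$
d\|\nabla v^T\|^2\le\frac1T\int_0^T\Big(a(v_{-s},v_{-s})+\|b\cdot\nabla(v_{-s})\|^2\Big)ds=\int D^T\nabla v\cdot\nabla v+\|b\cdot\nabla v\|^2 .
$$

The right side is bounded, by (M). Thus $\langle v\rangle\in V_0$ and $v^T\rightharpoonup\langle v\rangle$ in $H^1$.

Since $w$ is invariant, (7) also gives
$$\int D^T\nabla w\cdot\nabla v=a(w,v^T).$$
The right side tends to $a(w,\langle v\rangle)$. On the left, the integrand converges a.e., and since $D^T\ge 0$,
$$2\,|D^T\nabla w\cdot\nabla v|\le D^T\nabla w\cdot\nabla w+D^T\nabla v\cdot\nabla v .$$
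This majorant converges in $L^1$, by (8) and (M). By dominated convergence, in its version with $L^1$-convergent majorants, the left side tends to $\bar a(w,v)$. ∎

## 4. Proof of Theorem 1

**Passage to the limit.** By (4), every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon$ converges to some $u$ in the two senses of the theorem. Also by (4), $b\cdot\nabla u=0$. Hence $u\in L^2_{\rm loc}(\mathbb R_+;V_0)$. Since $\bar a=a$ on $V_0$, we also have $u\in L^2_{\rm loc}(\mathbb R_+;E)$.

Let $v\in V_0+C_c^\infty$. By Lemma 4 we may test (1) with $\langle v\rangle\in V_0$. The singular term vanishes, leaving

$$
-\int_0^\infty\eta'\,(u^\varepsilon,\langle v\rangle)\,dt+\int_0^\infty\eta\,a(u^\varepsilon,\langle v\rangle)\,dt=\eta(0)\,(\langle u^\varepsilon_{\rm in}\rangle,v).
$$

Pass to the limit. For a.e. $t$, we have $(u,\langle v\rangle)=(u,v)$ by invariance, and $a(u,\langle v\rangle)=\bar a(u,v)$ by (5). Thus

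$$
-\int_0^\infty\eta'\,(u,v)\,dt+\int_0^\infty\eta\,\bar a(u,v)\,dt=\eta(0)\,(u_{\rm in},v).
$$

By continuity this holds for all $v\in E$, so $u$ solves (2).

**Uniqueness.** We use the classical device of integrating in time. Let $u$ solve (2) with zero datum, and put $z(t)=\int_0^tu$. By (3) and the separability of $E$, for a.e. $t$,
$$(z'(t),v)+\bar a(z(t),v)=0\qquad\text{for all }v\in E .$$
Taking $v=z(t)$ gives $\frac d{dt}\|z\|^2\le0$. Hence $z=0$ and $u=0$.

All subsequential limits therefore coincide, and the whole family converges. ∎

## 5. Complements

Nothing in this section is used in the proof of Theorem 1.

### Bostan's theorem on the averaged matrix

Let $L$ be the generator of $G$, so that $\ker L$ is the space of fixed vectors.

For $h\in L^1$, the notation $\langle h\rangle$ means, as in [1], the invariant $L^1$ function that has the same integral as $h$ against every bounded invariant function. If $M_Th$ converges in $L^1$, its limit is $\langle h\rangle$. Indeed, $M_T$ preserves those integrals, and $\|(M_Th)_r-M_Th\|_{L^1}\le2|r|\,\|h\|_{L^1}/T$.

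**Theorem 5** ([1, Theorem 2.1], with strong convergence in place of weak). *Assume (H1), (H3) and $D\in L^\infty$. The solution of $\partial_tA=L^2A$, $A(0)=D$, converges in $H_Q$ to $\bar D\in\ker L$ as $t\to\infty$. If $D$ is symmetric and nonnegative, then so is $\bar D$, and for $w,v\in V_0$ and $\psi\in C_c^2$,*

$$
\bar D\nabla w\cdot\nabla v=\langle D\nabla w\cdot\nabla v\rangle,\qquad\big\langle\bar D\nabla w\cdot\nabla(b\cdot\nabla\psi)\big\rangle=0 .
$$

*Proof.* Let $\gamma_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$ and $A(t)=\int\gamma_t(s)G(s)D\,ds$. Then $A(0+)=D$. Differentiating
$$G(r)A(t)=\int\gamma_t(s-r)G(s)D\,ds$$
twice at $r=0$ gives $L^2A=\partial_tA$. Since $L$ is antisymmetric, $\frac d{dt}|A|_Q^2=-2|LA|_Q^2$. So $A$ is the variational solution, which is unique by the same identity. Lemma 2, with $\rho=\gamma_1$ and $T=\sqrt t$, gives $A(t)\to\bar D$.

Symmetry and nonnegativity were noted after Lemma 3. The first identity is (8), whose proof did not use coercivity.

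For the second identity, put $g=\bar D\nabla w\cdot\nabla(b\cdot\nabla\psi)$ and $k=\bar D\nabla w\cdot\nabla\psi$. Both are in $L^1$ by Cauchy–Schwarz, since $\bar a(w,w)<\infty$ and both $\psi$ and $b\cdot\nabla\psi$ are Lipschitz with compact support. Now use (7), the relation $G(s)\bar D=\bar D$, and $\int_0^T(b\cdot\nabla\psi)_s\,ds=\psi\circ Y_T-\psi$. They give
$$M_Tg=\frac{k\circ Y_T-k}{T}\longrightarrow0\quad\text{in }L^1. \qquad ∎$$

### Agreement with the $H^1$ formulation

In [1], equation (2) is tested against all of $H^1$, which calls for a square-integrable flux $\bar D\nabla u$. Any solution in that sense is the one found above.

**Proposition 6.** *In the setting of Theorem 1, let $\tilde u\in L^2_{\rm loc}(\mathbb R_+;H^1)$ satisfy $\bar D\nabla\tilde u\in L^2_{\rm loc}(\mathbb R_+;L^2)$. Suppose it satisfies (3) with $c=\bar a$, $X=H^1$ and $f=u_{\rm in}$. Then $\tilde u=u$.*

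*Proof.* Put $z(t)=\int_0^t\tilde u$. For a.e. $t$,
$$(z',v)+\bar a(z,v)=(u_{\rm in},v)\qquad(v\in H^1).$$
By (7), the function $z_s\in L^2\cap H^1_{\rm loc}$ satisfies $\bar a(z_s,z_s)=\bar a(z,z)<\infty$.

The displayed equation also holds for $v=z_s$. To see this, test with $\chi(\cdot/R)z_s$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. The term containing $\nabla\chi$ is at most $CR^{-1}\|z\|\,\|\bar D\nabla z\|$.

The datum $u_{\rm in}$ is invariant, being a weak limit of invariant functions. Hence, by Cauchy–Schwarz,
$$(z',z-z_s)=\bar a(z,z_s)-\bar a(z,z)\le0 .$$
It follows that
$$\tfrac12\tfrac d{dt}\|z-z_s\|^2=(z',z-z_s)+(z',z-z_{-s})\le0 .$$
So $z(t)\in V_0$ for all $t$, and $\tilde u\in L^2_{\rm loc}(\mathbb R_+;V_0)$. Since $V_0\subset E\subset H^1$, the uniqueness proved in Section 4 gives $\tilde u=u$. ∎

### Periodic flows

If the flow has a period $S$, then (M) holds for every bounded $D$, with $\bar D=\frac1S\int_0^SG(s)D\,ds$. Theorem 1 then needs only (H1) and (H2). This covers the rotation $b(y)=(y_2,-y_1)$ of [1, Section 6], which does not satisfy the hypothesis $b\in L^\infty$ of [1, Theorem 2.2].
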